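\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\qi}{\boldsymbol{i}}
\newcommand{\qj}{\boldsymbol{j}}
\newcommand{\qk}{\boldsymbol{k}}
\newcommand{\ta}{\mathbf{t}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\gen}[1]{\left\langle#1\right\rangle}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

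\newtheoremstyle{cplain}{}{}{\itshape}{}{\bfseries}{.}{ }
  {(\thmnumber{#2})\ \thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{cdefinition}{}{}{}{}{\bfseries}{.}{ }
  {(\thmnumber{#2})\ \thmname{#1}\thmnote{ (#3)}}
\theoremstyle{cplain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmA}[thm]{Theorem A}
\newtheorem{thmB}[thm]{Theorem B}
\theoremstyle{cdefinition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Components of Spaces of Spherical Curves]{On the Components of Spaces
of Spherical Curves\\ with Constrained Curvature: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the space of closed curves on $\Ss^2$ with geodesic curvature in
$(\ka_1,\ka_2)$, and put $\de=\arccot\ka_1-\arccot\ka_2$. Saldanha and
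Z\"uhlke proved that this space has $n=\lfloor\pi/\de\rfloor+1$ components,
determined which multiply traversed circles lie in each, and identified the
first $n-2$ components with the product of $\SO_3$ and the separable Hilbert
space. We give a short proof of the entire theorem. An arbitrary curve is
deformed into a circle by folding a spherical polygon flat. A single inequality
for paths in $\Ss^3$ separates the components and supplies the hemispheres
needed to contract the small ones. It also shows that the component of a $C^2$
curve can be read from its parity and its total curvature.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection*{History of the problem}
Regular closed plane curves are classified up to regular homotopy by their
rotation number \cite{Whitney}. On the sphere only a parity survives
\cite{Smale}. Little \cite{Little} discovered that a third class appears if the
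geodesic curvature is required to stay positive, and the homotopy types of his
three components are now known \cite{Saldanha}.

In 2013 Saldanha and Z\"uhlke \cite{SZ} (see also the thesis \cite{Zuhlke})
treated an arbitrary interval of curvatures $(\ka_1,\ka_2)$,
$-\infty\le\ka_1<\ka_2\le+\infty$. Throughout the paper we write
\[
\rho_i=\arccot\ka_i\in[0,\pi],\qquad \de=\rho_1-\rho_2\in(0,\pi],\qquad
n=\Big\lfloor\frac{\pi}{\de}\Big\rfloor+1 .
\]
Their main theorem (\cite{SZ}, thm.~B) says that there are $n$ components,
represented by circles traversed $1,\dots,n$ times. Circles traversed more often
fall into the last two components according to parity. Each of the other
components is homeomorphic to $\SO_3\times\E$, with $\E$ the separable Hilbert
space. Later work has dealt with flat and hyperbolic surfaces
\cite{SZflat,SZhyp} and with non-closed spherical curves \cite{Zhou}, but we
know of no other proof of this theorem.

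\subsection*{Brief overview of this work}
The proof in \cite{SZ} distinguishes three kinds of curves. \emph{Diffuse}
curves are handled by adding loops and invoking Smale's theorem.
\emph{Condensed} curves are handled by M\"obius transformations when
$\de\le\frac\pi2$, and by a theory of bands of constant width otherwise. The
remaining curves require infinite chains of grafts, a second notion of rotation
number and a Gauss--Bonnet estimate. The components are then separated by
counting critical points of height functions in three cases.

We keep the M\"obius transformations and replace the rest of this list by two
arguments.

The first is that the centers of a closed curve made of $N$ circular arcs form a
spherical polygon, and that moving this polygon as a linkage moves the curve.
The linkage can always be folded flat, because the triangle inequalities for its
diagonals are linear. Either some arc shrinks to a point on the way, and $N$
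drops, or we end with a succession of full circles. Hence every component
contains a circle.

The second is an inequality. Over a stretch of total curvature $\pi$, the frame
of a curve, lifted to $\Ss^3$, is multiplied by a fixed quaternion, up to an
error smaller than $\frac\de2$. It follows that, for $k\le n-2$, no closed curve
of the same parity as $k$ has total curvature $2\pi(k+1)$, and that those of
smaller total curvature are condensed. As a by-product we obtain a rule for
finding the component of a curve (thm.~B below), which appears to be new.

No result of \cite{SZ} is assumed, but several ideas come from there: the spaces
of curves, the use of lifted frames and translations, the insertion of arcs with
antipodal centers, the bending of a circle, and the M\"obius contraction. The
use of diagonals as coordinates on a space of polygons is familiar from
\cite{KM} and \cite{HK}. The half-turn in the proof of (\ref{P:gap}) is adapted
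from Horn's proof of Fenchel's theorem \cite{Horn}. The one substantial result
that we quote is the classification (\ref{T:classification}) of
infinite-dimensional manifolds. As in \cite{SZ}, it serves to turn weak homotopy
equivalences into homeomorphisms.

\subsection*{Outline of the sections}
In \S\ref{S:spaces} we define the spaces and show that the regularity of the
curves is immaterial. The folding argument occupies \S\ref{S:folding} and the
inequality \S\ref{S:gap}. Families of condensed curves are contracted in
\S\ref{S:condensed}. The main theorems are stated and deduced in \S\ref{S:main}.

\section{Spaces of Curves and Their Lifted Frames}\label{S:spaces}

\subsection*{Basic definitions and notation}
We regard $\Ss^3$ as the group of unit quaternions and $\Ss^2\subset\R^3$ as the
set of imaginary ones. The inner product is $\gen{p,q}=\re(p\bar q)$, and $d$ is
spherical distance. Both are invariant under left and right multiplication by
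elements of $\Ss^3$.

Let $\ga\colon[0,1]\to\Ss^2$ be a regular $C^2$ curve with speed $v$, unit
tangent $\ta$, unit normal $\no=\ga\times\ta$ and geodesic curvature
$\ka=\cot\rho$, $0<\rho<\pi$. Its \emph{lifted frame} is the path $z$ in
$\Ss^3$, unique up to sign, such that
$(\ga,\ta,\no)=(z\qi\bar z,\,z\qj\bar z,\,z\qk\bar z)$. The Frenet equations
read
\begin{equation}\label{E:frenet}
\dot z=z\La,\qquad \La=\frac v2(\ka\qi+\qk)=\frac{v}{2\sin\rho}\,a(\rho),
\qquad\text{where } a(\rho)=\cos\rho\,\qi+\sin\rho\,\qk .
\end{equation}
Thus $\ka_1<\ka<\ka_2$ means that the direction of $\La$ lies in the open arc
\[
A=\{a(\rho):\rho_2<\rho<\rho_1\}\subset\Ss^2,
\]
which has length $\de$. Let $e$ be the midpoint of $A$. Then $e^2=-1$, and
conjugation by $e$ preserves $A$ and sends $\qj$ to $-\qj$.

The osculating circle of $\ga$ has radius $\rho$ and center
$\chi=z\,a(\rho)\bar z$. The curve $\chi$ is the \emph{caustic} of $\ga$. Since
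$|\dot\ta|=v\sqrt{1+\ka^2}=2\abs{\dot z}$, the \emph{total curvature}
$\tot(\ga)=\int|\dot\ta|\,dt$ is twice the length of $z$. The frame of a closed
curve satisfies $z(1)=\pm z(0)$, and we call this the \emph{sign} of the curve.
It is constant under homotopies. We write $\sigma_k$ for a circle with curvature
in $(\ka_1,\ka_2)$ traversed $k\ge1$ times. It has sign $(-1)^k$ and total
curvature $2\pi k$.

\subsection*{Spaces of curves}
Let $\E=L^2[0,1]\times L^2[0,1]$. Fix smooth diffeomorphisms
$V\colon\R\to(0,\infty)$ and $K\colon\R\to(\ka_1,\ka_2)$ with bounded
derivatives. (Those chosen in \cite{SZ} have this property.) A point
$x=(x_1,x_2)\in\E$ determines $v=V\circ x_1$ and $\ka=K\circ x_2$ in $L^2$,
hence $\La\in L^1$. It therefore determines a solution $z_x$ of \eqref{E:frenet}
with $z_x(0)=1$, and a curve $\ga=z_x\qi\bar z_x$.

\begin{defn}
We put $\sL(I)=\{x\in\E:z_x(1)=\pm1\}$, and identify its points with the
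corresponding curves. For $2\le r\le\infty$, let $\F=C^{r-1}\times C^{r-2}$, and
give $\sC(I)=\sL(I)\cap\F$ the topology of $\F$. Allowing an arbitrary initial
frame, we obtain
\[
\sL_{\ka_1}^{\ka_2}=\SO_3\times\sL(I),\qquad
\sC_{\ka_1}^{\ka_2}=\SO_3\times\sC(I).
\]
\end{defn}

If $x\in\F$, then $z_x$ and $\dot\ga=v\ta$ are of class $C^{r-1}$. So
$\sC_{\ka_1}^{\ka_2}$ is the usual space of closed $C^r$ curves with curvature
in $(\ka_1,\ka_2)$, in the $C^r$ topology. The functions in $\F$ may be taken on
$\R/\Z$, or on $[0,1]$ if only the frames are to match at the endpoints. Our
theorems hold under either convention.

\begin{lemma}\label{L:submersion}
The map $\phi\colon\E\to\R^3$, $\phi(x)=\im z_x(1)$, is $C^1$, and $d\phi_x$ is
onto at every point of $\sL(I)=\phi^{-1}(0)$.
\end{lemma}

\begin{proof}
We have $\La=G\circ x$, where $G\colon\R^2\to\R\qi+\R\qk$ is a local
diffeomorphism whose derivative grows at most linearly. Hence
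$x\mapsto dG\circ x$ is continuous from $\E$ to $L^2$, and $x\mapsto\La$ is
$C^1$ from $\E$ to $L^1$. The endpoint $z(1)$ depends smoothly on $\La\in L^1$,
with derivative $\La_1\mapsto\big(\int_0^1z\La_1\bar z\,dt\big)z(1)$. If
$z(1)=\pm1$, a vector orthogonal to the image of $d\phi_x$ is therefore
orthogonal to $\ga(t)$ and $\no(t)$ for all $t$. It is then orthogonal to
$\dot\ga=v\ta$ almost everywhere, so it is zero.
\end{proof}

The next lemma is of a standard type (compare \cite{Palais}, \cite{BST} and
\cite{SZ}, \S1).

\begin{lemma}\label{L:approx}
Let $D\subset\E$ be a dense vector subspace and $X\subset\sL(I)$ a compact set.
Then there are a finite-dimensional subspace $W\subset D$ and a continuous map
$w\colon[0,1]\times X\to W$, with $w(0,\cdot)=0$, such that
$H_u(x)=(1-u)x+w(u,x)$ lies in $\sL(I)$ for all $u$ and $x$.
\end{lemma}

\begin{proof}
By compactness, some finite-dimensional $W_0\subset D$ is mapped onto $\R^3$ by
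every $d\phi_x$, $x\in X$. Choose right inverses $R_x\colon\R^3\to W_0$
depending continuously on $x$. When $y=x$, the map $c\mapsto c-\phi(y+R_xc)$
vanishes at $c=0$, and so does its derivative. By compactness again, there is
$\eps>0$ such that this map is a $\frac12$-contraction of a fixed small closed
ball about $0$ whenever $x\in X$ and $\abs{y-x}<\eps$. Its fixed point $c(x,y)$
is continuous, and $c(x,x)=0$.

Now take a finite-dimensional $W$, with $W_0\subset W\subset D$, whose
orthogonal projection $P$ satisfies $\abs{Px-x}<\eps$ on $X$. Put
$H_u(x)=y+R_xc(x,y)$, where $y=(1-u)x+uPx$.
\end{proof}

By a \emph{manifold} we mean a separable metrizable space locally homeomorphic
to an infinite-dimensional separable Fr\'echet space. Its components are open
and path-connected.

\begin{cor}\label{C:regularity}\
\begin{enumerate}
\item[(a)] $\sL(I)$ and $\sC(I)$ are manifolds.
\item[(b)] The inclusion $\sC(I)\to\sL(I)$ is a weak homotopy equivalence.
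\item[(c)] Every component of $\sL(I)$ contains a curve for which $\La$ is a
step function.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Choose a three-dimensional complement $W\subset\F$ of $\ker d\phi_x$. Near
$x$, the set $\sL(I)$ is the graph of a continuous map from an open subset of
$\ker d\phi_x$ to $W$. If $x\in\F$, restricting this map to $\F\cap\ker d\phi_x$
gives a chart for $\sC(I)$.

(b) Let $f$ be a continuous map from a closed disk to $\sL(I)$ which sends the
boundary continuously into $\sC(I)$. Apply (\ref{L:approx}) with $D=\F$ to the
image of $f$. Then $H_u\circ f$ is a homotopy whose restriction to the boundary
is a homotopy in $\sC(I)$, and $H_1\circ f$ maps the whole disk continuously
into $\sC(I)$.

(c) Apply (\ref{L:approx}) to a point, with $D$ the space of pairs of step
functions.
\end{proof}

We quote the following result. It combines thm.~15 of \cite{Palais}, cor.~3 of
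\cite{Henderson}, and the Anderson--Kadec theorem that all the model spaces are
homeomorphic (see \cite{BP}).

\begin{thm}\label{T:classification}
If there is a weak homotopy equivalence between two connected manifolds, then
they are homeomorphic. In particular, a weakly contractible manifold is
homeomorphic to $\E$.\qed
\end{thm}

\begin{rem}\label{R:translation}
Conjugation by a suitable unit quaternion in $\R+\R\qj$ takes $a(\rho)$ to
$a(\rho-\rho_2)$ for all $\rho$. Apply this conjugation to $z$ and $\La$. For
$r=\infty$ we obtain a homeomorphism from $\sC(I)$ onto the corresponding space
for the interval of curvatures $(\cot\de,+\infty)$, and it changes each caustic
by a rotation. This is the \emph{translation} of \cite{SZ}. With
(\ref{C:regularity}) and (\ref{T:classification}), it shows that the topological
types of $\sL_{\ka_1}^{\ka_2}$ and $\sC_{\ka_1}^{\ka_2}$ depend only on $\de$.
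\end{rem}

\section{Folding}\label{S:folding}

\subsection*{Piecewise circular curves}

\begin{defn}
A \emph{word} with $N$ letters is a sequence $(a_1,s_1),\dots,(a_N,s_N)$, with
$a_i\in A$, $s_i\ge0$ and $\ell=\sum s_i>0$, such that
\begin{equation}\label{E:closing}
\exp(s_1a_1)\cdots\exp(s_Na_N)=\pm1 .
\end{equation}
It represents the curve in $\sL(I)$ for which $\La$ takes the values $\ell a_i$
on consecutive intervals of lengths $s_i/\ell$.
\end{defn}

This curve is made of circular arcs of angles $2s_i$. As a point of $\E$, it
depends continuously on the $a_i$ and $s_i$, even where some $s_i$ vanish.

\begin{lemma}\label{L:words}\
\begin{enumerate}
\item[(a)] Every word has $\ell\ge\frac\pi4$.
\item[(b)] Every component of $\sL(I)$ contains a word.
\item[(c)] All parametrized circles $\sigma_k\in\sL(I)$ with the same $k$ lie in
one component.
\end{enumerate}
\end{lemma}

\begin{proof}
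(a) Otherwise $\ta$ would travel less than $\frac\pi2$. Then $\gen{\ga,\ta(0)}$
would increase strictly, and $\ga$ could not be closed.

(b) By (\ref{C:regularity}\,(c)), the component contains a curve with
$\La=(s_i/\tau_i)a_i$ on consecutive intervals of lengths $\tau_i>0$. Keep $a_i$
and $s_i$ fixed, and move each $\tau_i$ linearly to $s_i/\ell$.

(c) Move $v$ linearly to its mean value. This is a path in $\sL(I)$ by dominated
convergence, since $V^{-1}$ is monotone. It ends at a one-letter word
$(a,k\pi)$, and $A$ is connected.
\end{proof}

\begin{prop}\label{P:folding}
Every component of $\sL(I)$ contains a circle $\sigma_k$.
\end{prop}

\begin{proof}
Let $N$ be the least number of letters of a word in the given component, and
call the words with $N$ letters in this component \emph{minimal}. One-letter
words are circles, so suppose that $N\ge2$. We shall use minimality through the
following observation.
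\begin{enumerate}
\item[($*$)] If the numbers $s_i$ of a minimal word are varied continuously in
$\R$, with the $a_i$ fixed and \eqref{E:closing} preserved, then they stay
positive. Hence we get a path of minimal words.
\end{enumerate}
Indeed, at the first instant when some $s_i$ vanished we would still have a
word, by (\ref{L:words}\,(a)), and we could delete its $i$-th letter.

Put $z_0=1$ and $z_i=z_{i-1}\exp(s_ia_i)$. The center of the $i$-th arc is
\[
c_i=z_{i-1}a_i\bar z_{i-1}=z_ia_i\bar z_i .
\]

\emph{Step 1: in a minimal word, $c_j\neq\pm c_i$ for $i<j$.}
Suppose that $c_j=\eps c_i$ with $\eps=\pm1$. Replacing $s_i$ by $s_i-u$ and
$s_j$ by $s_j+\eps u$ multiplies the product in \eqref{E:closing} on the left by
$\exp(-uc_i)\exp(\eps uc_j)=1$. Letting $u$ increase to $s_i$ contradicts~($*$).

\emph{Step 2: motions of the polygon $c_1\dots c_N$ give paths of minimal
words.}
Read indices modulo $N$. Conjugation by $z_i$ carries $(a_i,a_{i+1})$ to
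$(c_i,c_{i+1})$. The sides of the polygon therefore have lengths
$l_i=d(a_i,a_{i+1})$, and $0<l_i<\pi$ by step~1.

Let $c_i(u)$, $u\in[0,1]$, be any continuous motion of the vertices which starts
at $c_i$ and preserves these lengths. A unique rotation $Q_i(u)$, continuous in
$u$, carries $(a_i,a_{i+1})$ to $(c_i(u),c_{i+1}(u))$. The rotation
$Q_{i-1}^{-1}Q_i$ fixes $a_i$, so it is conjugation by $\exp(s_i(u)a_i)$ for a
continuous function $s_i(u)$ with $s_i(0)=s_i$. The product of these $N$
rotations is $Q_0^{-1}Q_N=I$, so \eqref{E:closing} is preserved. By~($*$) we
obtain a path of minimal words. Their centers are $Q_0(u)^{-1}c_i(u)$, so the
conclusion of step~1 holds throughout the motion.

\emph{Step 3: the polygon can be moved to a rotated copy of $a_1\dots a_N$.}
For $2\le i\le N$, put
\[
d_i(u)=(1-u)\,d(c_1,c_i)+u\,d(a_1,a_i).
\]
Then $d_2\equiv l_1$, $d_N\equiv l_N$, and $0<d_i(u)<\pi$ for $u<1$. For
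$2\le i<N$, the spherical triangle inequalities
\[
\abs{d_i-d_{i+1}}\le l_i\le d_i+d_{i+1}\le2\pi-l_i
\]
hold at $u=0$ and at $u=1$, hence for all $u$. So for $u<1$ there is a triangle
with sides $d_i$, $d_{i+1}$, $l_i$, whose angle $\varphi_i(u)\in[0,\pi]$
opposite to $l_i$ is given by
\[
\cos\varphi_i=\frac{\cos l_i-\cos d_i\cos d_{i+1}}{\sin d_i\sin d_{i+1}} .
\]
The right side is a quotient of analytic functions of $u$ and is bounded on
$[0,1)$. Hence $\varphi_i$ extends continuously to $u=1$.

Keep $c_1$ and $c_2$ fixed, and use polar coordinates about $c_1$. Place
$c_i(u)$ at distance $d_i(u)$ from $c_1$, in such a way that the longitudes of
$c_i(u)$ and $c_{i+1}(u)$ differ by $\pm\varphi_i(u)$. The signs are chosen once
and for all so that $c_i(0)=c_i$. This motion preserves all the sides.

By step~2, we have $0<d_i(1)<\pi$ as well. Thus $\varphi_i(1)$ is the angle at
$a_1$ of the triangle $a_1a_ia_{i+1}$. This angle is $0$ or $\pi$, because $A$
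lies on a great circle. The signs therefore play no role at $u=1$, and the final
polygon is a rotated copy of $a_1\dots a_N$.

At the end of this motion all the $Q_i$ coincide, so every $s_i$ is a multiple
of $\pi$. Now \eqref{E:closing} holds whatever the $a_i$ are, and we can slide
them all along $A$ to $e$. The result is the curve of a one-letter word,
contradicting $N\ge2$.
\end{proof}

\subsection*{Homotopies of circles}
The following path of words is the bending of \cite{SZ}, \S6.

\begin{prop}\label{P:bending}
If $k\ge1$ and $(k+1)\de>\pi$, then $\sigma_k$ and $\sigma_{k+2}$ belong to the
same component of $\sL(I)$.
\end{prop}

\begin{proof}
Put $m=k+1$ and $\omega=\frac{\pi}{2m}<\frac\de2$. For
$\abs{s-\frac\pi2}\le\omega$, define $\theta\in[0,\omega]$ by
$\sin s\cos\theta=\cos\omega$, and let $a_\pm$ be the two points of $A$ at
distance $\theta$ from $e$. The quaternion $q=\exp(sa_+)\exp(sa_-)$ has real
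part
\[
\cos^2s-\sin^2s\cos2\theta=1-2\sin^2s\cos^2\theta=-\cos\frac\pi m ,
\]
so $q^m=\pm1$. Thus $(a_+,s),(a_-,s)$, repeated $m$ times, is a word. At
$s=\frac\pi2\mp\omega$ we have $a_+=a_-=e$ and $\ell=2ms=(m\mp1)\pi$. These two
words represent $\sigma_k$ and $\sigma_{k+2}$.
\end{proof}

\section{Gaps in the Total Curvature}\label{S:gap}

\begin{defn}
An \emph{$A$-path} is a piecewise $C^1$ path $z$ in $\Ss^3$ such that
$\bar zz'\in A$ everywhere, one-sided derivatives included.
\end{defn}

An $A$-path has unit speed. The lifted frame of a curve in $\sC(I)$,
parametrized by its own arc-length, is an example. The class of $A$-paths is
closed under concatenation, under left multiplication by any element of $\Ss^3$,
and under right multiplication by $e$.

\begin{lemma}\label{L:key}
Let $m\ge1$ be an integer. Every $A$-path $z\colon[0,\frac{m\pi}2]\to\Ss^3$
satisfies
\[
d\big(z(\tfrac{m\pi}2),\,z(0)e^m\big)<\frac{m\de}2 .
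\]
\end{lemma}

\begin{proof}
By the triangle inequality and the invariance of $d$, we may assume that $m=1$
and $z(0)=1$. By compactness, $\bar zz'$ takes values in a closed subarc
$B=\{a\in A:d(a,e)\le\theta\}$ with $\theta<\frac\de2$. For
$0\le T\le\frac\pi2$, let $\mu(T)$ be the infimum of $\gen{z(T),e}$ over all
$B$-paths $z\colon[0,T]\to\Ss^3$ starting at $1$. We have $\mu(0)=0$, and it
suffices to prove that $\mu(\frac\pi2)\ge\cos\theta$.

Let $z$ be any such path. Extend it to a $B$-path on $[0,2T]$ by
$z(T+s)=z(T)\bar e\,z(s)\,e$. For each $s\in[0,T]$, the path
$t\mapsto\bar z(s)z(s+t)$, $t\in[0,T]$, is again a $B$-path starting at $1$. Its
endpoint is
\[
w(s)=\bar z(s)\,\big(z(T)\bar e\big)\,z(s)\,e .
\]
The number $\gen{w(s),e}=\re\big(z(T)\bar e\big)$ does not depend on $s$. On the
other hand, $w(0)=z(T)$ and $w(T)=\bar e\,z(T)\,e$ have opposite
$\qj$-components, so $\gen{w(s),\qj}=0$ for some $s$. In computing $\mu(T)$ we
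may therefore restrict attention to paths with $\gen{z(T),\qj}=0$.

Consider such a path, and let $a\in B$. We have $e\bar a=\gen{e,a}-e\times a$,
where $e\times a$ is a multiple of $\qj$. Also $\re z(T)\ge\cos T\ge0$, since
$z$ has length $T$. Hence
\[
\gen{z(T)a,e}=\gen{z(T),e\bar a}=\gen{e,a}\re z(T)\ge\cos\theta\cos T .
\]
Let $0<\eps\le T$. For $t\in[T-\eps,T]$ we have $\abs{z(t)-z(T)}\le\eps$ and
$z'(t)\in z(t)B$, so $\gen{z'(t),e}\ge\cos\theta\cos T-\eps$. Integrating and
taking the infimum, we get
\[
\mu(T)\ge\mu(T-\eps)+\eps\cos\theta\cos T-\eps^2 .
\]
Sum this over a partition of $[0,\frac\pi2]$ into intervals of length $\eps$,
and let $\eps\to0$. The result is
$\mu(\frac\pi2)\ge\cos\theta\int_0^{\pi/2}\cos T\,dT=\cos\theta$.
\end{proof}

\begin{prop}\label{P:gap}
Let $k\ge0$ be an integer with $(k+1)\de\le\pi$. Suppose that $\ga\in\sC(I)$ has
sign $(-1)^k$ and that $\tot(\ga)\le2\pi(k+1)$. Then:
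\begin{enumerate}
\item[(a)] $\tot(\ga)<2\pi(k+1)$.
\item[(b)] The points $za\bar z$, where $z$ runs over the lifted frame of $\ga$
and $a$ over $A$, lie in an open hemisphere. In particular, so does the caustic
of $\ga$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m=k+1$ and $T=\frac{m\pi}2$. Since $\frac{m\de}2\le\frac\pi2$, lemma
(\ref{L:key}) gives
\begin{equation}\label{E:acute}
\gen{q,\,pe^m}>0\quad\text{whenever an $A$-path of length $T$ leads from $p$ to
$q$.}
\end{equation}
Let $z\colon[0,\ell]\to\Ss^3$ be the lifted frame of $\ga$, parametrized by
arc-length. Then $\ell\le2T$, $z(0)=1$ and $z(\ell)=(-1)^k=-e^{2m}$. Extend $z$
to an $A$-path on $\R$ by $z(s+\ell)=(-1)^kz(s)$. Applying \eqref{E:acute} on
$[0,T]$ and on $[\ell-T,\ell]$, we find that
\[
\gen{z(T),e^m}>0>\gen{z(\ell-T),e^m}.
\]
Hence $\ell\ne2T$, which proves (a).

It also follows that $\gen{z(\tau),e^m}=0$ for some $\tau\in(\ell-T,T)$. The
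unit quaternion $h=z(\tau)e^{-m}$ is then imaginary, so $h^2=-1$ and
\[
z(\tau)=h\,z(0)\,e^m,\qquad z(\ell)=h\,z(\tau)\,e^m .
\]
Let $s\in[0,\ell]$, $a\in A$ and $c=z(s)a\bar z(s)$. Take
$[\alpha,\beta]=[0,\tau]$ if $s\le\tau$, and $[\alpha,\beta]=[\tau,\ell]$
otherwise. In both cases $s\in[\alpha,\beta]$, $z(\beta)=hz(\alpha)e^m$, and
$u=T-(\beta-\alpha)$ is positive. Concatenate the three $A$-paths
\[
z(s)\exp(ta)\ \ (-u\le t\le0),\qquad z(t)\ \ (s\le t\le\beta),\qquad
hz(t)e^m\ \ (\alpha\le t\le s).
\]
The result has length $T$ and leads from $\exp(-uc)z(s)$ to $hz(s)e^m$. By
\eqref{E:acute},
\[
0<\gen{h,\exp(-uc)}=-\sin u\,\gen{h,c}.
\]
Thus $\gen{h,c}\neq0$. Since $(s,a)$ ranges over a connected set, $\gen{h,c}$
has constant sign. This proves (b).
\end{proof}

\section{Condensed Curves}\label{S:condensed}

After a translation, the curves in (\ref{P:gap}) are \emph{condensed} in the
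sense of \cite{SZ}. All we need is the statement about their caustics. In this
section $r=\infty$, and the curves are defined on $\R/\Z$.

\begin{prop}\label{P:contract}
Let $\de\le\frac\pi2$ and $j\ge1$. Let $p\mapsto\ga_p$ be a continuous map
$\Ss^j\to\sC(I)$ such that the caustic of each $\ga_p$ lies in an open
hemisphere. Then this map is null-homotopic.
\end{prop}

\begin{proof}
By (\ref{R:translation}), we may assume that the constraint is $\ka>\cot\de$,
where $\cot\de\ge0$.

Let $\Pi\colon\C\to\Ss^2$ be an orientation-preserving inverse stereographic
projection which takes the unit disk onto the hemisphere centered at $\Pi(0)$.
For a smooth regular closed plane curve $\zeta$, let $[\zeta]$ be the rotated
copy of $\Pi\circ\zeta$ whose initial frame is $I$. Suppose that $\zeta$ has
positive curvature, and that its osculating circle at some point has center $c$
and radius $R$. Put
\[
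b=\abs c^2-R^2,\qquad \alpha_\pm=\arctan(\abs c\pm R).
\]
The image of this circle is the osculating circle of $\Pi\circ\zeta$. It has
radius $\alpha_+-\alpha_-$, and its center is at distance $\alpha_++\alpha_-$
from $\Pi(0)$. So its geodesic curvature is $(1+b)/(2R)$, and its center lies in
the open hemisphere about $\Pi(0)$ exactly when $b<1$. For $\lambda>0$, the
geodesic curvature of $[\lambda\zeta]$ at the corresponding point is accordingly
\begin{equation}\label{E:dilation}
\frac{\lambda^{-1}+\lambda b}{2R}.
\end{equation}
This tends to $+\infty$ as $\lambda\to0$. If $b<1$, it is moreover a decreasing
function of $\lambda\in(0,1]$.

Let $\chi_p$ be the caustic of $\ga_p$. The condition that $\gen{h,\chi_p}>0$
everywhere is convex in $h\in\R^3$ and open in $p$. A partition of unity thus
yields unit vectors $h_p$ which satisfy it and depend continuously on $p$. The
osculating disks of $\ga_p$ have radius less than $\frac\pi2$, so their closures
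miss $-h_p$. Rotate the sphere so that $h_p$ goes to $\Pi(0)$, and apply
$\Pi^{-1}$. The osculating disks, which lie to the left of the curve, become
bounded disks. We obtain a plane curve $\zeta_p$ of positive curvature, with
$[\zeta_p]=\ga_p$ and $b<1$ at every point. The normalization $\dot\zeta_p(0)>0$
makes $\zeta_p$ unique and continuous in $p$.

All the $\zeta_p$ have the same rotation number $\nu\ge1$. Write
$\arg\dot\zeta_p=2\pi\nu\,\theta_p$, where $\theta_p$ is an increasing
diffeomorphism of $\R$ with $\theta_p(0)=0$ and $\theta_p(t+1)=\theta_p(t)+1$.
After the homotopy $\zeta_p\circ\big((1-u)\,\mathrm{id}+u\,\theta_p^{-1}\big)$,
we may assume that $\dot\zeta_p(t)$ is a positive multiple of
$\exp(2\pi i\nu t)$. The same is then true of the velocity of
\[
\zeta_{p,u}(t)=(1-u)\zeta_p(t)-u\,i\exp(2\pi i\nu t)\qquad(0\le u\le1),
\]
so these closed curves are regular and have positive curvature. By
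\eqref{E:dilation} and compactness, there is $\lambda_0\in(0,1]$ such that
$[\lambda_0\zeta_{p,u}]\in\sC(I)$ for all $p$ and $u$.

Now deform $\ga_p$ through the curves $[\lambda\zeta_p]$, with $\lambda$ going
from $1$ down to $\lambda_0$. This only increases the curvature, since $b<1$.
Then follow $[\lambda_0\zeta_{p,u}]$ from $u=0$ to $u=1$. The final curve does
not depend on $p$.
\end{proof}

\section{Statement and Proof of the Main Theorems}\label{S:main}

\begin{thmA}[Saldanha--Z\"uhlke]\label{T:main}
For any $-\infty\le\ka_1<\ka_2\le+\infty$, the number of connected components of
$\sL_{\ka_1}^{\ka_2}$ is
\[
n=\Big\lfloor\frac{\pi}{\arccot\ka_1-\arccot\ka_2}\Big\rfloor+1 .
\]
They can be labeled $\sL_1,\dots,\sL_n$ so that:
\begin{enumerate}
\item[(i)] For $1\le k\le n$, every circle $\sigma_k$ lies in $\sL_k$.
\item[(ii)] For $k>n$, every circle $\sigma_k$ lies in $\sL_{n-1}$ or in
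$\sL_n$, whichever has index congruent to $k$ modulo $2$.
\item[(iii)] For $1\le k\le n-2$, the component $\sL_k$ is homeomorphic to
$\SO_3\times\E$.
\end{enumerate}
The same holds for $\sC_{\ka_1}^{\ka_2}$, for every $r\ge2$.
\end{thmA}

\begin{proof}
It suffices to prove the theorem for $\sL(I)$ and $\sC(I)$, with $\E$ in place
of $\SO_3\times\E$. By (\ref{C:regularity}), the components of these spaces
correspond under inclusion and have the same homotopy groups, for every $r$.
Note that $(k+1)\de\le\pi$ if and only if $k\le n-2$.

By (\ref{L:words}\,(c)), the component of $\sigma_k$ depends only on $k$. By
(\ref{P:folding}), every component is of this form. By (\ref{P:bending}),
$\sigma_k$ and $\sigma_{k+2}$ share a component when $k\ge n-1$. Circles of
opposite sign never do.

Now let $1\le k\le n-2$. On the component of $\sigma_k$ in $\sC(I)$, the sign is
$(-1)^k$. The continuous function $\tot$ takes the value $2\pi k$ there, and by
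(\ref{P:gap}\,(a)) it omits the value $2\pi(k+1)$. Hence $\tot<2\pi(k+1)$ on the
whole component, which therefore contains no $\sigma_j$ with $j>k$. This shows
that there are exactly $n$ components, and proves (i) and (ii).

For the same $k$ we have $\de\le\frac\pi2$, and (\ref{P:gap}\,(b)) applies to
every smooth curve in the component of $\sigma_k$. By (\ref{P:contract}), this
component is weakly contractible. It is a manifold, so it is homeomorphic to
$\E$ by (\ref{T:classification}).
\end{proof}

The proof also tells us to which circle a given curve can be deformed, by a rule
that does not involve $\ka_1$ or $\ka_2$.

\begin{thmB}
Let $\ga\in\sC_{\ka_1}^{\ka_2}$, and let $j$ be any integer such that $\ga$ has
sign $(-1)^j$ and $\abs{\tot(\ga)-2\pi j}\le2\pi$. Then $j\ge1$, and $\ga$
belongs to the component of $\sigma_j$.
\end{thmB}

\begin{proof}
We have $j\ge0$ because $\tot(\ga)>0$. The component of $\ga$ contains some
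$\sigma_i$, and $i\equiv j\pmod 2$. If $i=j$, we are done. Otherwise put
$k=\min\{i,j\}$. The number $2\pi(k+1)$ lies in the closed interval between
$\tot(\ga)$ and $\tot(\sigma_i)$, so it is the total curvature of some curve in
this component. By (\ref{P:gap}\,(a)), we must have $k\ge n-1\ge1$. Hence
$\sigma_i$ and $\sigma_j$ share a component, by (\ref{P:bending}).
\end{proof}

Together with (\ref{P:gap}\,(a)), this shows that for $1\le k\le n-2$ the $k$-th
component of $\sC_{\ka_1}^{\ka_2}$ consists exactly of the curves of sign
$(-1)^k$ with $2\pi(k-1)<\tot(\ga)<2\pi(k+1)$. In Little's case, the upper bound
is the known inequality $\tot(\ga)<4\pi$ for closed convex curves
\cite{Saldanha}.

\begin{thebibliography}{10}

\bibitem{BP}
C.~Bessaga and A.~Pe{\l}czy\'nski, \emph{Selected topics in
infinite-dimensional topology}, PWN, Warsaw, 1975.

\bibitem{BST}
D.~Burghelea, N.~C. Saldanha, and C.~Tomei, \emph{Results on
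infinite-dimensional topology and applications to the structure of the critical
set of nonlinear Sturm--Liouville operators}, J. Differential Equations
\textbf{188} (2003), 569--590.

\bibitem{HK}
J.-C. Hausmann and A.~Knutson, \emph{Polygon spaces and Grassmannians}, Enseign.
Math. \textbf{43} (1997), 173--198.

\bibitem{Henderson}
D.~W. Henderson, \emph{Infinite-dimensional manifolds are open subsets of
Hilbert space}, Bull. Amer. Math. Soc. \textbf{75} (1969), 759--762.

\bibitem{Horn}
R.~A. Horn, \emph{On Fenchel's theorem}, Amer. Math. Monthly \textbf{78} (1971),
380--381.

\bibitem{KM}
M.~Kapovich and J.~J. Millson, \emph{The symplectic geometry of polygons in
Euclidean space}, J. Differential Geom. \textbf{44} (1996), 479--513.

\bibitem{Little}
J.~A. Little, \emph{Nondegenerate homotopies of curves on the unit 2-sphere},
J. Differential Geom. \textbf{4} (1970), 339--348.

\bibitem{Palais}
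R.~S. Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology
\textbf{5} (1966), 1--16.

\bibitem{Saldanha}
N.~C. Saldanha, \emph{The homotopy type of spaces of locally convex curves in
the sphere}, Geom. Topol. \textbf{19} (2015), 1155--1203.

\bibitem{SZ}
N.~C. Saldanha and P.~Z\"uhlke, \emph{On the components of spaces of curves on
the 2-sphere with geodesic curvature in a prescribed interval}, Internat. J.
Math. \textbf{24} (2013), no.~14; arXiv:1304.2629.

\bibitem{SZflat}
N.~C. Saldanha and P.~Z\"uhlke, \emph{Components of spaces of curves with
constrained curvature on flat surfaces}, Pacific J. Math. \textbf{281} (2016),
185--242.

\bibitem{SZhyp}
N.~C. Saldanha and P.~Z\"uhlke, \emph{Spaces of curves with constrained
curvature on hyperbolic surfaces}, arXiv:1611.09109, 2016.

\bibitem{Smale}
S.~Smale, \emph{Regular curves on Riemannian manifolds}, Trans. Amer. Math. Soc.
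\textbf{87} (1958), 492--512.

\bibitem{Whitney}
H.~Whitney, \emph{On regular closed curves in the plane}, Compositio Math.
\textbf{4} (1937), 276--284.

\bibitem{Zhou}
C.~Zhou, \emph{On the homology of the space of curves immersed in the sphere
with curvature constrained to a prescribed interval}, arXiv:1809.05612, 2018.

\bibitem{Zuhlke}
P.~Z\"uhlke, \emph{Homotopies of curves on the 2-sphere with geodesic curvature
in a prescribed interval}, Ph.D. thesis, PUC-Rio, 2012; arXiv:1304.3040.

\end{thebibliography}

\end{document}
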